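# A short elementary proof of Korándi's rainbow saturation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Korándi proved a lower bound on the $t$-coloured rainbow saturation number of $K_s$ and showed that it is asymptotically tight for triangles. His proof of tightness rests on the Gargano–Körner–Vaccaro theorem on capacities of graph families. We replace that theorem by one application of the pigeonhole principle. The resulting proof uses nothing beyond Stirling's formula and convexity. In an appendix, which the proof does not need, the same idea determines the asymptotics for every $s$.

## 1. Introduction

Colour the edges of a graph with colours from $[t]=\{1,\dots,t\}$. A subgraph is *rainbow* if its edges have distinct colours. The graph is *rainbow $K_s$-saturated* if it has no rainbow $K_s$, but adding any missing edge in any colour from $[t]$ creates one. Let $\operatorname{rsat}_t(n,K_s)$ be the least number of edges in such a graph on $n$ vertices. Throughout, $s$ and $t$ are fixed and logarithms are natural.

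**Theorem 1 (Korándi [11]).** *For $s\ge3$ and $t\ge\binom s2$,*
$$\operatorname{rsat}_t(n,K_s)\ \ge\ \frac{t\,(1+o(1))}{(t-s+2)\log(t-s+2)}\,n\log n,$$
*with equality for $s=3$.*

**Previous work.** Barrus, Ferrara, Vandenbussche and Wenger [1] proved the bounds $\Omega(n\log n/\log\log n)$ and $O(n\log n)$. The order $n\log n$ was established independently by Girão, Lewis and Popielarz [9], by Ferrara et al. [5], and by Korándi [11]. Of these, only [11] obtains the sharp constant for triangles, and I know of no other proof of it.

The difficult half of Theorem 1 is the upper bound. It needs a large set of words that satisfies $t$ separation conditions at once, one for each colour. Korándi obtains these words by computing a Shannon capacity within a type and then quoting the theorem of Gargano, Körner and Vaccaro [8]. That theorem expresses the capacity of a family of graphs through the capacities within types of its members, and its proof contains the actual construction.

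**What is new.** We construct the words directly, by Lemma 2 below. Blocks of letters are placed on a $t$-dimensional grid, and we keep the arrays with the most common checksum. Each direction of the grid then supplies one of the $t$ conditions. There are no capacities, no entropy theory and no induction on the number of conditions. This replaces both Section 2 of [11] and the theorem quoted there.

Sections 2 and 3 are the complete proof of Theorem 1. The appendix uses Lemma 2 to answer Korándi's closing question about $s>3$.

**Borrowed ideas.** The passage from words to graphs is as in [11]. The lower bound in [11], which builds on [6, 10], is already elementary, and Section 3 only restates it in probabilistic language. Looking at an extreme block where two words differ is an idea from the constructions in [7, 8]. Reading a sum of shifted sequences from its end is familiar from zigzag decoding (see [12]). The use of a box that is nearly invariant under all coordinate shifts is familiar from interference alignment [3].

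## 2. The upper bound for triangles

**Lemma 2.** *Let $W$ be a finite set, let $f_1,\dots,f_\ell:W\to\mathbb Z/M\mathbb Z$ be any maps, and let $r$ be a positive integer. There is a set $X$ of at least $|W|^{r^\ell}/M^{(r+1)^\ell}$ arrays $x:[r]^\ell\to W$ such that, for all distinct $x,y\in X$ and all $a\in[\ell]$, some cell $p$ satisfies*
$$x(p)\ne y(p)\qquad\text{and}\qquad f_a(x(p))=f_a(y(p)).$$

*Proof.* Let $e_1,\dots,e_\ell$ be the unit vectors. Define the *checksum* of an array $x$ to be the function
$$\sigma_x(z)=\sum_{b=1}^{\ell}f_b\bigl(x(z-e_b)\bigr),\qquad z\in[r+1]^\ell,$$
where terms with $z-e_b\notin[r]^\ell$ are omitted. There are $|W|^{r^\ell}$ arrays and at most $M^{(r+1)^\ell}$ checksums. Let $X$ be the set of arrays with the most common checksum.

Given distinct $x,y\in X$ and $a\in[\ell]$, choose a cell $p$ with $x(p)\ne y(p)$ whose coordinate $p_a$ is largest. Compare the equal sums $\sigma_x(p+e_a)$ and $\sigma_y(p+e_a)$. For $b\ne a$, the point $p+e_a-e_b$ has $a$-th coordinate $p_a+1$, so the $b$-th terms are equal or both omitted. Hence the $a$-th terms are equal too, that is, $f_a(x(p))=f_a(y(p))$. ∎

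**The words.** Put $\gamma=(t-1)\log(t-1)$. Let $W$ be the set of words of length $tr$ in which each letter of $[t]$ occurs $r$ times. Number the $r$-element subsets of $[tr]$ by the residues modulo $M=\binom{tr}{r}$. Let $f_a(w)$ be the number given to the set of positions of the letter $a$ in $w$.

Apply Lemma 2 with $\ell=t$. Read each array in $X$, cell by cell in a fixed order, as one word of length $k=tr^{t+1}$. If two different words of $W$ have their $a$'s in the same positions, then they differ at a position where neither has an $a$. Therefore:

> $(*)$ For all distinct $x,y\in X$ and all $a\in[t]$, there is a position $i$ such that $x_i$, $y_i$ and $a$ are three different letters.

As $r\to\infty$, Stirling's formula gives $\log|W|=(t\log t+o(1))r$ and $\log M=(t\log t-\gamma+o(1))r$. Since $(r+1)^t=(1+o(1))r^t$, we get
$$\log|X|\ \ge\ r^t\log|W|-(r+1)^t\log M\ =\ (\gamma+o(1))\,r^{t+1}.$$

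**The graph.** Fix $\varepsilon>0$, let $n$ be large, and take the least $r$ with $\gamma r^{t+1}\ge(1+\varepsilon)\log n$. Then $|X|\ge n$ and $k=(1+\varepsilon+o(1))\frac t\gamma\log n$.

Let $A=[k]$, and let $B$ consist of $n-k$ words of $X$. Join each $x\in B$ to each $i\in A$ in colour $x_i$. This graph is bipartite, so it has no triangle. Keep adding coloured edges while this is possible without creating a rainbow triangle. The final graph is rainbow $K_3$-saturated.

By $(*)$, no edge was added inside $B$. So every edge meets $A$, and
$$\operatorname{rsat}_t(n,K_3)\le kn=\frac{t\,(1+\varepsilon+o(1))}{(t-1)\log(t-1)}\,n\log n .$$
As $\varepsilon$ was arbitrary, the upper bound follows.

## 3. The lower bound

Let $G$ be rainbow $K_s$-saturated with $n$ vertices and $m$ edges. We may assume $m\le n\log^2n$. Let $A$ be the set of vertices of degree greater than $d=\log^3n$, and let $B$ be the rest. Then $|A|\le 2n/\log n$, so $|B|=(1-o(1))n$.

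Put $q=t-s+2$, and let $Q$ be the set of the $q$ least used colours. For $v\in B$, let $d_v$ count the edges from $v$ to $A$ with colour in $Q$. Then $\sum_{v\in B}d_v\le qm/t$.

Give each vertex of $A$ an independent, uniformly random label from $Q$. Say that $v\in B$ *survives* if each of these $d_v$ edges has colour equal to the label of its end in $A$. This has probability $q^{-d_v}$.

*Any two non-adjacent survivors $v,w$ have a common neighbour in $B$.* To see this, add $vw$ in a colour outside $Q$. The resulting rainbow $K_s$ contains $s-2$ paths $vuw$. Only $s-3$ other colours lie outside $Q$, so one of these paths has two different colours from $Q$. Its middle vertex is not in $A$, since its label would have to equal both colours.

Degrees in $B$ are at most $d$, so there are always at most $1+d+d(d-1)=1+d^2$ survivors. Taking expectations and using convexity,
$$1+d^2\ \ge\ \sum_{v\in B}q^{-d_v}\ \ge\ |B|\,q^{-qm/(t|B|)}.$$
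Hence
$$m\ \ge\ \frac{t}{q\log q}\,|B|\log\frac{|B|}{1+d^2}\ =\ \frac{t\,(1+o(1))}{q\log q}\,n\log n .$$
This completes the proof of Theorem 1. ∎

---

## Appendix. A further consequence: all cliques

Korándi [11] asked for the asymptotics when $s>3$, and expected that his lower bound is not tight there. The following answer appears to be new. Write $\varphi(x)=x\log x$.

**Theorem 3.** *For $s\ge4$ and $t\ge\binom s2$, we have $\operatorname{rsat}_t(n,K_s)=(t/\gamma+o(1))\,n\log n$, where now*
$$\gamma=\min\{\varphi(t-s+2),\ \varphi(t-1)-\varphi(2s-5)\}.$$

So for every $s$, the bound of Theorem 1 is tight once $t$ is large enough. For $s=4$ it is tight exactly when $t\ge12$.

Besides the Markov and Chernoff inequalities, we use the Tutte–Berge formula [2]. It says that the largest matching in a graph $H$ has size $\min_{S\subseteq V(H)}\bigl(|S|+\sum_C\lfloor|C|/2\rfloor\bigr)$, where $C$ runs over the components of $H-S$.

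### Lower bound

By Theorem 1, it suffices to prove the bound with $\gamma'=\varphi(t-1)-\varphi(2s-5)$ in place of $\gamma$. Keep $G,m,d,A,B$ from Section 3.

Choose a colour $a$ and a set $C$ of $2s-5$ other colours. Put $T_a=[t]\setminus\{a\}$, put $T_b=C$ for $b\in C$, and put $T_b=\{b\}$ for the remaining colours $b$. Give each edge of colour $b$ the weight $\log((t-1)/|T_b|)$. The weights of the $t$ colours sum to $\gamma'$. By averaging, we may choose $a$ and $C$ so that the edges of $G$ have total weight at most $\gamma'm/t$.

Label the vertices of $A$ independently and uniformly from $[t]\setminus\{a\}$. Say that $v\in B$ survives if, whenever $v$ is joined to $u\in A$ in colour $b$, the label of $u$ lies in $T_b$. This has probability $\exp(-\omega_v)$, where $\omega_v$ is the total weight of the edges from $v$ to $A$.

Add an edge of colour $a$ between two non-adjacent survivors $v,w$. The paths $vuw$ in the resulting rainbow $K_s$ use $2s-4$ distinct colours other than $a$, and these cannot all lie in $C$. So one path has colours $b,b'$ with $T_b\cap T_{b'}=\emptyset$, and its middle vertex lies in $B$. As in Section 3,
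$$1+d^2\ge|B|\exp\bigl(-\gamma'm/(t|B|)\bigr),$$
which gives $m\ge(t/\gamma'-o(1))\,n\log n$.

### Upper bound

Call a graph $F$ on $[t]$ *good* if $F-a$ has a matching of size $s-2$ for every $a\in[t]$, and *bad* otherwise. For words $x,y\in[t]^k$, let $F(x,y)$ be the graph on $[t]$ whose edges are the pairs $\{x_i,y_i\}$ with $x_i\ne y_i$. Fix $0<\varepsilon<1/2$.

**Step 1.** *For some arbitrarily large $k$, there is $X\subseteq[t]^k$ with $\log|X|\ge(1-\varepsilon)\gamma k/t$ such that $F(x,y)$ is good for all distinct $x,y\in X$.*

Let $F$ be bad. The Tutte–Berge formula gives a colour $a$ and a set $S\subseteq[t]\setminus\{a\}$ with
$$|S|+j\le s-3,\qquad j=\sum_i\lfloor c_i/2\rfloor,$$
where the $c_i$ are the sizes of the components $C_i$ of $F-a-S$. Thus $N=\sum_i c_i=t-1-|S|\ge q+j$, with $q=t-s+2$ as before.

The function $u\mapsto\varphi(2u+1)$ is convex and vanishes at $0$, so it is superadditive. Therefore
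$$\varphi(N)-\sum_i\varphi(c_i)\ \ge\ \varphi(q+j)-\varphi(2j+1)\ \ge\ \gamma.\tag{1}$$
For the last inequality, note that the middle expression has second derivative $\frac1{q+j}-\frac4{2j+1}<0$ in $j$. Its minimum on $[0,s-3]$ is therefore at an endpoint, and the two endpoint values define $\gamma$.

Take $W$ as in Section 2. For $w\in W$, let $f_F(w)$ record:

- the positions of each letter of $S\cup\{a\}$;
- for each $i$, the subsequence formed by the letters in $C_i$, but not its positions.

The words with a given record correspond to the $(Nr)!/\prod_i(c_ir)!$ interleavings of these subsequences. By (1) and Stirling's formula, there are at most $|W|\exp(-(\gamma-o(1))r)$ records. Two different words with the same record have, at some position, letters from different components. These two letters form a non-edge of $F$.

Number the records and apply Lemma 2 to the maps $f_F$. Here $\ell$ is the number of bad graphs and $M$ is the largest number of records. We obtain words of length $k=tr^{\ell+1}$ with $\log|X|\ge(\gamma-o(1))r^{\ell+1}$. For distinct $x,y\in X$ and each bad $F$, the graph $F(x,y)$ has an edge outside $F$. Hence $F(x,y)$ is good.

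**Step 2.** *For fixed $\delta>0$ and all large $L$, there is a $K_{s-1}$-free edge-coloured graph $H$ on $[L]$ in which every set of at least $\delta L$ vertices contains a copy of every $t$-edge-colouring of $K_{s-2}$.*

We use the standard deletion argument for hypergraphs of large girth (compare [4]). Let $J$ be the disjoint union of all these coloured cliques, and let $h$ be its number of vertices. Select each $h$-subset of $[L]$ independently with probability $\rho=L^{5/4-h}$.

A *short cycle* is a pair of selected sets sharing at least two vertices, or a triple whose pairwise intersections are three distinct single vertices. The expected number of short cycles is $O(L^{2h-2}\rho^2+L^{3h-3}\rho^3)=O(L^{3/4})$. So with high probability there are at most $L$ of them.

A set of at least $\delta L$ vertices contains $\Omega(L^{5/4})$ selected sets in expectation. By Chernoff's inequality and a union bound over at most $2^L$ sets, with high probability each such set contains more than $L$ selected sets.

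Delete one set from each short cycle, and place a copy of $J$ on each remaining set. The copies are edge-disjoint. Every triangle, and hence every larger clique, lies in one copy. The union of the copies is the required $H$.

**Step 3: the graph.** Fix $k$ and $X$ from Step 1 with $|X|\ge2^{1/\varepsilon}$. For large $n$, put
$$L=\left\lceil\frac{\log n}{(1-2\varepsilon)\log|X|}\right\rceil,$$
and take $H$ from Step 2 with $\delta=\varepsilon t^{-2s}$.

A Hamming ball of radius $\varepsilon L$ in $X^L$ has at most $2^L|X|^{\varepsilon L}\le|X|^{2\varepsilon L}$ elements. So we can greedily choose at least $|X|^{(1-2\varepsilon)L}\ge n$ sequences that pairwise differ in at least $\varepsilon L$ coordinates. Let $B$ consist of $n-kL$ of them, and let $A=[L]\times[k]$.

Join $v=(v^1,\dots,v^L)\in B$ to $(i,j)\in A$ in colour $v^i_j$. Whenever $ii'$ is an edge of $H$, join every $(i,j)$ to every $(i',j')$ in the colour of $ii'$. The graph is $K_s$-free, because $B$ is independent and $A$ spans no $K_{s-1}$.

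Take distinct $v,w\in B$ and a colour $a$. Whenever $v^i\ne w^i$, the graph $F(v^i,w^i)-a$ has a matching of size $s-2$. There are at most $t^{2s}$ possible matchings, so at least $\delta L$ indices $i$ share the same matching $\{P_1,\dots,P_{s-2}\}$.

Apart from $a$ and the colours in this matching, there are $t-1-2(s-2)\ge\binom{s-2}2$ colours. By Step 2, some $s-2$ of these indices, say $i_1,\dots,i_{s-2}$, span a rainbow clique of $H$ in those remaining colours. Choose a position $j_\nu$ at which $v^{i_\nu}$ and $w^{i_\nu}$ show the pair $P_\nu$. Adding $vw$ in colour $a$ then creates a rainbow $K_s$ on $v$, $w$ and the vertices $(i_\nu,j_\nu)$.

Extend the graph to a rainbow $K_s$-saturated one, as in Section 2. No edge is added inside $B$, so the number of edges is at most
$$kLn\le\frac{t+o(1)}{(1-\varepsilon)(1-2\varepsilon)\gamma}\,n\log n.$$
Letting $\varepsilon\to0$ proves Theorem 3. ∎
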